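\documentclass[twocolumn,aps,prl,letterpaper]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{\large\bfseries\boldmath Unambiguous extraction of the branching ratio of $\psi(3770)\to D\bar D$ from $e^+e^-$ cross sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fits of interfering resonances to $e^+e^-\to D\bar D$ have several solutions of equal quality, and the branching ratio of $\psi(3770)$ has usually been obtained by choosing one. We replace this choice by relations among the residues of the cross sections at the resonance pole. The inclusive residue gives the leptonic width exactly. Up to a known factor, this width is the geometric mean of two solutions of a coherent fit. We derive a lower bound on ${\cal BR}(\psi(3770)\to D\bar D)$ that needs no model of the background. For an isolated resonance we obtain a single-valued formula for the branching ratio, with an error bound, that allows interference with the continuum in every channel. In this approximation the two solutions of a published five-experiment fit are replaced by one value, $(86.6\pm4.0)\%$. We also remove the fourfold ambiguity in the leptonic widths of $\psi(4040)$, $\psi(4160)$ and $\psi(4415)$. The best numerical limit on non-$D\bar D$ decays is not tightened.
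\end{abstract}

\maketitle

The vector charmonia above the open-charm threshold are formed directly in $e^+e^-$ annihilation, and their decays show how a $c\bar c$ pair couples to charmed mesons. The lightest is $\psi(3770)$. By the Okubo-Zweig-Iizuka (OZI) rule almost all of its decays should go to $D\bar D$, and the exclusive non-$D\bar D$ modes seen so far add up to less than 2\% \cite{BES26}. The inclusive measurements are less clear. For the non-$D\bar D$ fraction BES found $(15.1\pm5.6\pm1.8)\%$ \cite{BES08}, while CLEO found $(-3.3\pm1.4^{+6.6}_{-4.8})\%$ \cite{CLEO}.

Li, Qin and Yang \cite{LQY} fitted the $D\bar D$ cross section including the interference with $\psi(2S)$ and higher states. They obtained ${\cal BR}(\psi(3770)\to D\bar D)=(97.2\pm8.9)\%$. For this they fixed the leptonic width $\Gamma_{ee}$ to its world average, and they rejected six of their eight solutions for giving less than 70\%.

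The same difficulty appears in later work. KEDR found two values of $\Gamma_{ee}$, near 0.16 and 0.42 keV \cite{KEDR}. Shamov and Todyshev fitted the data of five experiments and found $(83.6\pm4.9)\%$ or $(90.1\pm3.0)\%$, preferring the first on the basis of its phase \cite{ST}. BESIII found six solutions for the inclusive cross section and rejected four by comparison with the average $\Gamma_{ee}$ \cite{BES24}. Such solutions are known to differ by reflections of the zeros of the amplitude \cite{multi}. That explains their number, but does not give the physical parameters.

Unitary models avoid the problem by restricting the amplitude. Achasov and Shestakov assumed an elastic two-level system and obtained $\Gamma_{ee}=0.14$--$0.19$ keV, depending on the interaction radius \cite{AS}. The strongest limit known to us is
\begin{equation}
{\cal BR}(\psi(3770)\to\mbox{non-}D\bar D)<6\%
\label{limit}
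\end{equation}
at 90\% probability, from the $K$-matrix fit of Hanhart {\it et al.} \cite{HKRD}. There the light-quark continuum does not interfere with the resonance. It has been argued that such interference could conceal a sizable light-hadron rate \cite{hidden}.

In this work we express $\Gamma_{ee}$ and the branching ratio through quantities that depend only on the cross-section curves, so that no solution has to be chosen. We first derive relations that hold with thresholds and overlapping resonances. We then treat an isolated resonance, and finally apply the results to published fits. No new fit is made.

We work to lowest order in $\alpha$. For a set $X$ of hadronic channels $a$, we define
\begin{equation}
\rho_X(s)=\frac{s\,\sigma(e^+e^-\to X)}{12\pi}=\sum_{a\in X}|F_a(s)|^2 ,
\end{equation}
where the amplitudes $F_a$ include the square root of the phase space. The sum over all channels is $\rho=\mathrm{Im}\,\Pi$, with $\Pi$ the suitably normalized two-point function of the electromagnetic current. We assume the usual analyticity, so that $\Pi$ and $F_a$ have no complex poles on the physical sheet.

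A resonance is a simple pole at $s_p=M^2-iM\Gamma$, reached by continuing downward through an interval of the real axis that contains no threshold. Its residues factorize \cite{PDG}. With $S=1+2iT$,
\begin{equation}
\Pi\simeq\frac{Mh}{s_p-s},\quad
F_a\simeq\frac{M\sqrt{\Gamma h}\,u_a}{s_p-s},\quad
T_{ab}\simeq\frac{M\Gamma u_au_b}{s_p-s}.
\label{pole}
\end{equation}
The leptonic width and the branching ratios are
\begin{equation}
\Gamma_{ee}=|h|,\qquad {\cal BR}_X=\sum_{a\in X}|u_a|^2 .
\end{equation}
These are the standard pole definitions, with the phase space taken at the pole. Ref.~\cite{HKZ} uses such a definition for the photon coupling of the $\rho$ meson. For a broad state the ${\cal BR}_X$ need not add up to exactly one.

The cross sections can themselves be continued to $s_p$. We define
\begin{equation}
r_X=-\frac{2i}{M}\,\mathop{\rm Res}_{s=s_p}\rho_X(s),
\label{rdef}
\end{equation}
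and write $r$ for the inclusive residue. A pure Breit-Wigner curve has $r_X=\Gamma_{ee}{\cal BR}_X$. An analytic function is fixed by its values on an interval, so all solutions that give the same curve give the same $r_X$.

On the real axis $2i\rho(s)=\Pi(s)-\Pi(s^*)^*$, where both terms take $\Pi$ on the upper edge of the cut. When $s$ moves down to $s_p$, the first term develops the pole of Eq.~(\ref{pole}). The second is evaluated at $s_p^*$ on the physical sheet and stays regular. Hence $\mathrm{Res}\,\rho=iMh/2$, which gives $r=h$ and
\begin{equation}
\Gamma_{ee}=|r| .
\label{gee}
\end{equation}
The inclusive cross section thus determines the leptonic width uniquely, whatever the background and the number of channels.

The same argument applied to $\rho_a=F_a(s)F_a(s^*)^*$ gives, for a two-body channel,
\begin{equation}
r_a=2i\sqrt{\Gamma r}\;u_a\,F_a(s_p^*)^* .
\end{equation}
Summing over $a\in X$ and using the Cauchy-Schwarz inequality, we obtain
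\begin{equation}
{\cal BR}_X\ \ge\ \frac{|r_X|^2}{4\Gamma\,|r|\sum_{a\in X}|F_a(s_p^*)|^2},
\label{brexact}
\end{equation}
with equality for a single channel. The only quantity here that the residues do not fix is the size of the amplitude at one point of the physical sheet.

For $X=D\bar D$, denoted by $D$, this size is bounded by the measured cross section. We use the classical modulus method \cite{GI} and two further assumptions. First, as in Ref.~\cite{LQY}, both charge channels have the same form factor ${\cal F}$,
\begin{equation}
F_a=\frac{\alpha}{6}\Big(1-\frac{4m_a^2}{s}\Big)^{3/4}{\cal F}(s).
\end{equation}
Second, ${\cal F}$ is polynomially bounded, and its only singularities below $s_0=4m_{D^0}^2$ are the $J/\psi$ and $\psi(2S)$ poles. This neglects the light-quark current and the OZI-suppressed cuts below $s_0$.

The variable $k=\sqrt{s-s_0}$ maps the physical sheet onto the upper half-plane. Let the two poles be at $k=i\kappa_j$, and let $s_p^*$ correspond to $k_*=k_1+ik_2$. The function ${\cal F}\prod_j(k-i\kappa_j)/(k+i\kappa_j)$ is analytic in the half-plane and has modulus $|{\cal F}|$ on its boundary. The logarithm of its modulus is subharmonic and so does not exceed its Poisson integral. Therefore $|{\cal F}(s_p^*)|^2\le G$, where
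\begin{equation}
\ln G=\frac{k_2}{\pi}\int_{-\infty}^{\infty}\!\frac{\ln|{\cal F}(s_0+k^2)|^2}{(k-k_1)^2+k_2^2}\,dk
+\sum_j\ln\Big|\frac{k_*+i\kappa_j}{k_*-i\kappa_j}\Big|^2 .
\end{equation}
Equation~(\ref{brexact}) becomes
\begin{equation}
{\cal BR}(\psi(3770)\to D\bar D)\ \ge\
\frac{9\,|r_D|^2}{\alpha^2\Gamma\,|r|\,G\sum_a|1-4m_a^2/s_p|^{3/2}} .
\label{bound}
\end{equation}
The right side contains only cross sections, their pole and residues, and known masses. For $M=3778.8$ MeV and $\Gamma=25.0$ MeV \cite{HKRD} one has $k_*=(0.612+0.077i)$ GeV, and 94\% of the weight in the integral lies below $\sqrt s=3.9$ GeV. A zero of ${\cal F}$ at $k_l$ in the upper half-plane can be divided out in the same way. It raises the bound by the factor $|(k_*-k_l^*)/(k_*-k_l)|^2$.

We next relate the residues to the solutions of a coherent fit. Let the fitted curve be $w(s)|A(s)|^2+\rho_0(s)$, where $w$ and $\rho_0$ are real on the axis and regular at $s_p$, and
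\begin{equation}
A=C\,\frac{\prod_l(s-z_l)}{\prod_j(s-s_j)},\qquad
\tilde A=C^*\frac{\prod_l(s-z_l^*)}{\prod_j(s-s_j)} .
\end{equation}
The poles $s_j$ lie in the lower half-plane, and $s_1=s_p$. Every sum of constant-width Breit-Wigner terms and a polynomial has the form $A$. The mirror solution $\tilde A$ gives the same curve.

Let $N$ and $\tilde N$ be the residues of $A$ and $\tilde A$ at $s_p$. For the product $\Gamma_{ee}{\cal BR}$, the two solutions report $Y=w(M^2)|N|^2/(M^2\Gamma)$ and the corresponding $\tilde Y$. The fitted curve has the residue $w(s_p)NA(s_p^*)^*$. Since
\begin{equation}
A(s^*)^*=\tilde A(s)\prod_j\frac{s-s_j}{s-s_j^*}
\end{equation}
and $s_p-s_p^*=-2iM\Gamma$, Eq.~(\ref{rdef}) gives
\begin{equation}
r_X=\frac{w(s_p)N\tilde N}{M^2\Gamma}\prod_{j\ne1}\frac{s_p-s_j}{s_p-s_j^*} .
\label{rNN}
\end{equation}
For a fit to the inclusive cross section, Eq.~(\ref{gee}) then yields
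\begin{equation}
\Gamma_{ee}=\sqrt{Y\tilde Y}\;\Big|\frac{w(s_p)}{w(M^2)}\Big|\prod_{j\ne1}\Big|\frac{s_p-s_j}{s_p-s_j^*}\Big| .
\label{mean}
\end{equation}
In general none of the solutions is the physical leptonic width. Each mirror pair gives it through a geometric mean, and all pairs must agree. We have not found this rule in the literature.

For an isolated resonance the branching ratio can also be made unique. We use the standard multichannel description with a constant background \cite{Fano}. With $x=(s-M^2)/(M\Gamma)$,
\begin{equation}
S=S_0-\frac{2i\,uu^T}{x+i},\qquad F=b+\frac{c\,u}{x+i}.
\label{iso}
\end{equation}
Here $S_0$ is symmetric, and the vector $b$ is an arbitrary continuum amplitude in all channels, including light hadrons. Requiring $SS^*=1$ for all real $x$ gives
\begin{equation}
S_0S_0^*=1,\qquad S_0u^*=u,\qquad u^\dagger u=1 .
\end{equation}
Substitution then gives $SF^*=S_0b^*+u\,(c^*-2i\beta)/(x+i)$, where $\beta=b^\dagger u$. The unitarity condition $F=SF^*$ therefore requires
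\begin{equation}
S_0b^*=b,\qquad c=\xi-i\beta ,
\label{watson}
\end{equation}
with $\xi$ and $\beta$ real. We take $\xi\neq0$, which will be seen to mean that the inclusive cross section has a peak.

Let $P$ project onto $X$, and put $\beta_X=b^\dagger Pu$. The residue of $\rho_X=F^\dagger PF$ at $x=-i$ gives
\begin{equation}
r_X=\Gamma c\,({\cal BR}_X\,c^*-2i\beta_X),\qquad r=\Gamma c^2 .
\end{equation}
Dividing by $\sqrt r$ and taking the real part, we find
\begin{equation}
\widehat{\cal BR}_X\equiv\frac{\mathrm{Re}\,(r_X/\sqrt r)}{\mathrm{Re}\sqrt r}
={\cal BR}_X+\frac{2\,\mathrm{Im}\,\beta_X}{\xi}.
\label{brhat}
\end{equation}
The sign of the root cancels. The real part of $\beta_X$ has dropped out, however large it is.

The imaginary part is controlled by unitarity. From $b^T=b^\dagger S_0$ and $u^*=S_0^\dagger u$ we have $\beta_X^*=b^\dagger S_0PS_0^\dagger u$, and so
\begin{equation}
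2i\,\mathrm{Im}\,\beta_X=b^\dagger\,[P,S_0]\,S_0^\dagger u .
\end{equation}
The norm $\epsilon=\|[P,S_0]\|$ is the largest nonresonant scattering amplitude between $X$ and the other channels. It follows that $2|\mathrm{Im}\,\beta_X|\le\epsilon|b|$. Moreover, Eqs.~(\ref{iso})--(\ref{watson}) give
\begin{equation}
\rho-|b|^2=\xi^2-\frac{(\xi x-\beta)^2}{1+x^2},
\end{equation}
so $\xi^2$ is the height of the inclusive peak above the background $|b|^2$. Writing these as cross sections $\Delta\sigma$ and $\sigma_{\rm bg}$, we obtain
\begin{equation}
\big|{\cal BR}_X-\widehat{\cal BR}_X\big|\ \le\ \epsilon\,\sqrt{\sigma_{\rm bg}/\Delta\sigma}\,.
\label{err}
\end{equation}
If the background does not scatter $X$ into the other channels, $\widehat{\cal BR}_X$ is exactly the branching ratio.

This result can also be read on the real axis. At the inclusive peak, $x=\beta/\xi$, one has $c/(x+i)=-i\xi$, and hence
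\begin{equation}
\rho_X-b^\dagger Pb=\xi^2\,\widehat{\cal BR}_X .
\end{equation}
At this energy, $\widehat{\cal BR}_X$ is the share of $X$ in the excess over the background. Interference with the continuum can distort individual light-hadron modes strongly \cite{hidden}, but it cannot hide more of the inclusive rate than Eq.~(\ref{err}) allows.

For $\psi(3770)$ and $X=D\bar D$, $\epsilon$ is OZI suppressed. As an estimate only, take the $\psi(2S)$ tail with the same $D\bar D$ coupling as $\psi(3770)$, as found in Ref.~\cite{LQY}. Then $\epsilon\approx\sqrt{\Gamma\,\Gamma_{\psi(2S)}}/(M-m_{\psi(2S)})\approx0.03$. With $\sigma_{\rm bg}\approx15$ nb and $\Delta\sigma\approx8$ nb, the worst case in Eq.~(\ref{err}) is about 0.04. For $\psi(4040)$ and $\psi(4160)$, $D\bar D$ mixes with other open-charm channels and $\epsilon$ need not be small. Equations~(\ref{gee}), (\ref{brexact}) and (\ref{mean}) still hold there.

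We now turn to the published fits, beginning with the two constant-width solutions of Ref.~\cite{LQY}. We write their amplitude as $A=|N|e^{i\phi}/(s-s_p)+A_0(s)$, with $w\propto s^{-3/2}\sum_a(s-4m_a^2)^{3/2}$. Equation~(\ref{rdef}) gives
\begin{equation}
r_D=Y\,\frac{w(s_p)}{w(M^2)}\,\lambda^*,\qquad
\lambda=1+\frac{2iM\Gamma A_0(s_p^*)}{|N|e^{i\phi}} .
\end{equation}
The four terms of $A_0$ and the results are listed in Table~\ref{tab1}. The two solutions have different couplings, yet both give
\begin{equation}
r_D=0.235\,e^{0.47i}\ {\rm keV}
\end{equation}
to within rounding, as they should. The covariance matrix is not published, so we give central values only.

If the other channels were negligible, as Ref.~\cite{LQY} concludes, we would have $r=r_D$. The same amplitudes would then give ${\cal BR}_D\simeq1/|\lambda|$, that is, 119\% and 124\%. The value 97.2\% thus reflects the choice of solution and the input $\Gamma_{ee}$. What those data determine is $r_D$.

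\begin{table}[t]
\begin{center}
\begin{tabular}{l|c|c}\hline\hline
 & Solution 1 & Solution 2\\\hline
$Y$ (keV) & 0.258 & 0.268\\
$M\Gamma$ (GeV$^2$) & 0.1076 & 0.1084\\
$|N|$ (GeV$^2$) & 3.297 & 3.375\\
$\phi$ (rad) & $-2.63$ & $-2.56$\\
$\psi(2S)$ term & $12.71-2.06i$ & $12.59-2.06i$\\
$G(3900)$ term & $0.06-0.16i$ & $0.09-0.11i$\\
$\psi(4040)$ term & $0.22+0.59i$ & $-0.12+0.73i$\\
$\psi(4160)$ term & $0.07-0.12i$ & $0.49+0.15i$\\
$\lambda$ & $0.483-0.687i$ & $0.470-0.655i$\\
$w(s_p)/w(M^2)$ & $1.086\,e^{-0.48i}$ & $1.088\,e^{-0.49i}$\\
$r_D$ (keV) & $0.235\,e^{0.47i}$ & $0.235\,e^{0.46i}$\\\hline\hline
\end{tabular}
\caption{The $D\bar D$ residue from the two constant-width solutions of Ref.~\cite{LQY}. The terms of $A_0$ are taken as printed there and evaluated at $s_p^*$.}
\label{tab1}
\end{center}
\end{table}

A branching ratio also requires the inclusive residue, which the fit of Ref.~\cite{ST} supplies. Its two solutions for $\Gamma_{ee}$, the non-$D\bar D$ fraction and the phase relative to the background are (196 eV, 0.164, $187^\circ$) and (328 eV, 0.099, $227^\circ$). We treat them in the approximation of Eq.~(\ref{iso}).

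The $D\bar D$ products are $Y=163.9$ eV and $\tilde Y=295.5$ eV. In Eq.~(\ref{rNN}) the phases add, so $r_D=220\,e^{i54^\circ}$ eV. The non-$D\bar D$ term of that fit is a Breit-Wigner curve that does not interfere. Its residue $r_n$ is real, and the two solutions give 32.1 and 32.5 eV. Then $r=r_D+r_n=(162+178i)$ eV. For real $r_n$, Eq.~(\ref{brhat}) reduces to $\widehat{\cal BR}_n=r_n/|r|$, and we obtain
\begin{eqnarray}
&&\Gamma_{ee}(\psi(3770))=0.24\ {\rm keV},\\
&&{\cal BR}(\psi(3770)\to D\bar D)=(86.6\pm4.0)\% .
\label{result}
\end{eqnarray}
Both published solutions have a 30\% relative error on the non-$D\bar D$ fraction, and we have assigned the same. Varying the phase of $r_D$ from $0$ to $90^\circ$ moves the result only between 87.2\% and 85.5\%.

The error in Eq.~(\ref{result}) does not include the term in Eq.~(\ref{err}) or the energy dependence of the width and background. The latter is not negligible this close to threshold. In Table~\ref{tab1}, continuing the phase space alone changes $|r_D|$ by 9\%. Such corrections rescale the non-$D\bar D$ fraction, and each 10\% shifts Eq.~(\ref{result}) by 1.3 percentage points.

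Equation~(\ref{mean}) also settles the leptonic widths of the higher states, two of which are inputs in Ref.~\cite{LQY}. Mo, Yuan and Wang \cite{MYW} fitted the inclusive cross section with three constant-width resonances. They found masses of 4034, 4193 and 4412 MeV, widths of 87, 79 and 118 MeV, and the four solutions in Table~\ref{tab2}.

For the first and second, first and third, and second and third resonances, the factors $|(s_i-s_j)/(s_i-s_j^*)|$ are 0.887, 0.966 and 0.916. The factor from $w$ is negligible. The $\psi(4040)$ entries identify the mirror pairs as (1,4) and (2,3), and the other two rows then check Eq.~(\ref{mean}). To first order, the relative error of a geometric mean is at most the average of the two relative errors, which is 20--30\% here.

\begin{table}[t]
\begin{center}
\begin{tabular}{c|cccc|cc}\hline\hline
 & \multicolumn{4}{c|}{Solutions of Ref.~\cite{MYW}} & \multicolumn{2}{c}{Eq.~(\ref{mean})}\\
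 & 1 & 2 & 3 & 4 & (1,4) & (2,3)\\\hline
$\psi(4040)$ & 0.66 & 0.72 & 1.28 & 1.41 & 0.83 & 0.82\\
$\psi(4160)$ & 0.42 & 0.73 & 0.62 & 1.10 & 0.55 & 0.55\\
$\psi(4415)$ & 0.45 & 0.60 & 0.59 & 0.78 & 0.52 & 0.53\\\hline\hline
\end{tabular}
\caption{Leptonic widths in keV. The four solutions differ by factors of up to 2.6, but both mirror pairs give the same widths.}
\label{tab2}
\end{center}
\end{table}

Our results go beyond Refs.~\cite{LQY,KEDR,ST,multi} in giving unique values, and beyond Refs.~\cite{AS,HKRD} in needing neither a specific unitary model nor a noninterfering continuum. They do not improve the numerical limit in Eq.~(\ref{limit}). Our numbers are only as reliable as the fitted curves they come from, and we have not evaluated Eq.~(\ref{bound}), which calls for a new fit of precise scan data. Equation~(\ref{result}) lies about two standard deviations outside the limit of Ref.~\cite{HKRD}, which used different $D\bar D$ data. That disagreement cannot be removed by choosing another solution.

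In summary, the residue of the inclusive cross section fixes the leptonic width of a vector resonance exactly, and Eq.~(\ref{mean}) recovers it from any mirror pair of solutions. The $D\bar D$ and inclusive line shapes give the lower bound of Eq.~(\ref{bound}) on ${\cal BR}(\psi(3770)\to D\bar D)$. For an isolated resonance they give the branching ratio itself through Eq.~(\ref{brhat}), up to the OZI-suppressed term in Eq.~(\ref{err}). No external leptonic width and no selection among solutions is needed.

\begin{thebibliography}{99}
\bibitem{BES26} M. Ablikim {\it et al.} (BESIII Collaboration), arXiv:2606.14105.
\bibitem{BES08} M. Ablikim {\it et al.} (BES Collaboration), Phys. Lett. B 659, 74 (2008).
\bibitem{CLEO} D. Besson {\it et al.} (CLEO Collaboration), Phys. Rev. Lett. 96, 092002 (2006); 104, 159901(E) (2010).
\bibitem{LQY} H. B. Li, X. S. Qin and M. Z. Yang, Phys. Rev. D 81, 011501 (2010), arXiv:0910.4278.
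\bibitem{KEDR} V. V. Anashin {\it et al.} (KEDR Collaboration), Phys. Lett. B 711, 292 (2012); values as quoted in Ref.~\cite{AS}.
\bibitem{ST} A. G. Shamov and K. Yu. Todyshev, Phys. Lett. B 769, 187 (2017), arXiv:1610.02147.
\bibitem{BES24} M. Ablikim {\it et al.} (BESIII Collaboration), arXiv:2401.00878.
\bibitem{multi} A. D. Bukin, arXiv:0710.5627; K. Zhu, X. H. Mo, C. Z. Yuan and P. Wang, arXiv:1108.2760; V. M. Malyshev, arXiv:1505.01509; Y. Bai and D. Y. Chen, arXiv:1901.01394.
\bibitem{AS} N. N. Achasov and G. N. Shestakov, Phys. Rev. D 103, 076017 (2021), arXiv:2102.03738.
\bibitem{HKRD} C. Hanhart, S. K\"urten, M. Reboud and D. van Dyk, arXiv:2312.00619.
\bibitem{hidden} P. Wang, X. H. Mo and C. Z. Yuan, arXiv:hep-ph/0512329; G. Rong, D. Zhang and J. C. Chen, arXiv:1003.3523.
\bibitem{PDG} S. Navas {\it et al.} (Particle Data Group), Phys. Rev. D 110, 030001 (2024), review ``Resonances.''
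\bibitem{HKZ} M. Hoferichter, B. Kubis and M. Zanke, Phys. Rev. D 96, 114016 (2017).
\bibitem{GI} B. V. Geshkenbein and B. L. Ioffe, Sov. Phys. JETP 17, 820 (1963); N. N. Meiman, Sov. Phys. JETP 17, 830 (1963).
\bibitem{Fano} U. Fano, Phys. Rev. 124, 1866 (1961). Partial cross sections and branching ratios near a resonance were analyzed in atomic physics by A. F. Starace, Phys. Rev. A 16, 231 (1977), the closest precedent we know for Eq.~(\ref{brhat}).
\bibitem{MYW} X. H. Mo, C. Z. Yuan and P. Wang, Phys. Rev. D 82, 077501 (2010), arXiv:1007.0084.
\end{thebibliography}
\end{document}
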